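\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\CW}{\mathit{CW}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Direct Approximation Algorithm for Target Set Selection\\ with Majority Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of maximum degree $\Delta$ in which a vertex $v$ of degree $d_v$ turns active once $t_v$ of its neighbors are active. Let $\OPT$ be the least number of initially active vertices that suffices to activate all of $G$. Feige and Kogan showed that when all thresholds satisfy $t_v\ge\frac12 d_v$, one can efficiently find an initial set of size $O(\Delta\cdot\OPT^2\sqrt{\log(\Delta\cdot\OPT)})$ that does so. Their proof depends on the approximation of treewidth, and through it on the structure theorem of Arora, Rao and Vazirani.

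We give a short proof of the same bound whose only outside tool is an algorithm for solving semidefinite programs. It uses no tree decompositions or vertex separators. The structure theorem is replaced by an explicit rounding formula, which is analyzed by a union bound and one reflection of a Gaussian vector.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and at least one edge, in which every vertex $v$ has a degree $d_v$ and a positive integer threshold $t_v$. Starting from a set $R$ of active vertices, we keep activating any vertex $v$ that has $t_v$ or more active neighbors. We write $\cl(R)$ for the final set of active vertices, and call $R$ \emph{contagious} if $\cl(R)=V$. In \emph{target set selection} (TSS) one looks for a contagious set with as few vertices as possible. The size of the smallest one is denoted by $\OPT$, and the maximum degree by $\Delta$.

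The process models the spread of an innovation among agents who adopt it only after enough of their friends do. For general thresholds the problem is very hard to approximate~\cite{Chen}. Feige and Kogan~\cite{FK} found that more can be done when the agents are reluctant to change, for example when each waits for at least half of its friends. This note gives a simpler proof of their main theorem. As in~\cite{FK}, restrictions on an instance are written in parentheses after ``TSS''.

\subsection{Main result}

\begin{thm}[\cite{FK}]\label{thm:main}
For every instance of TSS$(t_v\ge\frac12d_v)$, a polynomial time algorithm finds a contagious set of size
$O\bigl(\Delta\cdot\OPT^2\cdot\sqrt{\log(\Delta\cdot\OPT)}\bigr)$.
\end{thm}

Logarithms inside $O(\cdot)$ are taken to be at least $1$. Our algorithm uses random projections, as does the algorithm of~\cite{FHL} that is called in~\cite{FK}. Its output is always a contagious set of the stated size, and its expected running time is polynomial.

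\subsection{Additional result}

A threshold function is \emph{balanced} if $\frac{t_u}{d_u}+\frac{t_v}{d_v}\ge1$ on every edge $uv$. The same algorithm gives the bound of Feige and Kogan for this larger class.

\begin{thm}[\cite{FK}]\label{thm:balanced}
For every instance of TSS$(\frac{t_u}{d_u}+\frac{t_v}{d_v}\ge1)$, a polynomial time algorithm finds a contagious set of size
$O\bigl((\Delta\cdot\OPT)^2\cdot\sqrt{\log(\Delta\cdot\OPT)}\bigr)$.
\end{thm}

\subsection{Related work}

The proof of Theorem~\ref{thm:main} in~\cite{FK}, the only one we know of, starts by showing that the cutwidth of $G$ is at most $\Delta\cdot\OPT$. It then quotes three results. The first is that treewidth is at most cutwidth. The second, due to Feige, Hajiaghayi and Lee~\cite{FHL}, produces a tree decomposition of width $O(w\sqrt{\log w})$ in a graph of treewidth $w$. The third, due to Ehard and Rautenbach~\cite{ER}, turns a tree decomposition of width $k$ into a contagious set of size at most $(k+1)\OPT$.

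Most of the difficulty lies in the second result. It needs a semidefinite relaxation for vertex separators, whose rounding rests on the structure theorem of Arora, Rao and Vazirani~\cite{ARV,Lee}. Even the streamlined proof of that theorem by Rothvoss~\cite{Rot} uses random matchings, concentration of measure, and an induction that chains matching edges together.

\subsection{Proof techniques}

We keep the cutwidth bound of~\cite{FK}, and use it to split any set with few outgoing edges into two sets with few outgoing edges. Starting from $V$, we split repeatedly and move to a part that cannot be activated from outside. When neither part is of this kind, we activate the neighbors of both parts. This activates a new vertex of an optimal solution, so it happens at most $\OPT$ times. The charging argument is that of~\cite{ER}, and the idea of splitting a set so as to balance its boundary goes back to Robertson and Seymour~\cite{RS}.

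To find a split we solve the semidefinite program of~\cite{ARV} for balanced edge cuts, obtaining a vector $x_v$ for each vertex. For a Gaussian vector $g$ and a suitable $\lambda$, we then take a level set of
\[
f_g(v)=\max_{z}\bigl(\ip{g}{x_z}-\lambda\|x_z-x_v\|^2\bigr).
\]
By its form, this function varies little along short edges. Moreover, the maximizing $x_z$ is usually close to $x_v$, so $f_g(v)$ responds to a change in $g$ much as $\ip{g}{x_v}$ does. This is enough to separate distant vertices.

Random functions with these two properties are known to exist as a consequence of the structure theorem (see~\cite{Lee,CGR}). The maximum above has the form of McShane's Lipschitz extension~\cite{McS}, which also appears, with independent exponential shifts, in the clustering of Miller, Peng and Xu~\cite{MPX}. Maxima of Gaussian projections over neighborhoods, and their Lipschitz dependence on $g$, are used in the analysis in~\cite{Rot}. What appears to be new is the use of $f_g$ itself as the rounding, and its analysis in Lemma~\ref{lem:round}.

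\subsection{Discussion}

We simplify the proof and do not improve the bound. In particular, we do not address the question from~\cite{FK} of whether the approximation ratio has to grow with $\OPT$. Lemma~\ref{lem:round} does not involve thresholds, and may be useful in other arguments that rely on~\cite{ARV}.

\section{Proofs of algorithmic results}

For disjoint sets $X,Y\subseteq V$, let $e(X,Y)$ count the edges between them. The \emph{boundary} of $X$ is the number $\partial X=e(X,V\setminus X)$. Let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, so that $|N(X)|\le\partial X$. The edges inside $X$ form the set $E(X)$.

\subsection{Weak majority threshold functions}

\begin{defn}
The \emph{cutwidth} $\CW(G)$ is the least $w$ for which $V$ can be ordered so that every prefix has boundary at most $w$.
\end{defn}

The majority condition is used only in the following observation of Feige and Kogan, whose proof we include.

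\begin{lem}\label{lem:cw}
If $t_v\ge\frac12d_v$ for all $v$, then $\CW(G)\le\Delta\cdot\OPT$.
\end{lem}

\begin{proof}
List a smallest contagious set $S$ first, and then the other vertices in order of activation. Prefixes contained in $S$ have boundary at most $\Delta|S|$. Every later vertex is preceded by at least half of its neighbors, so appending it does not increase the boundary.
\end{proof}

Next comes the rounding lemma.

\begin{lem}\label{lem:round}
Let $(x_v)_{v\in X}$ be finitely many unit vectors such that $\rho(u,v)=\|x_u-x_v\|^2$ satisfies the triangle inequality. Let $\emptyset\ne T\subseteq X$ and $\lambda\ge32\sqrt{2\ln(40|T|)}$. For a vector $g$ and $v\in X$ put
\[
f_g(v)=\max_{z\in T}\bigl(\ip{g}{x_z}-\lambda\rho(z,v)\bigr).
\]
\begin{enumerate}
\item[(a)] For every $g$ and all $u,v\in X$ we have $|f_g(u)-f_g(v)|\le\lambda\rho(u,v)$.
\item[(b)] If $u,v\in T$ satisfy $\rho(u,v)\ge1$, and $g$ is a standard Gaussian vector, then $|f_g(u)-f_g(v)|\ge\frac14$ with probability at least $\frac14$.
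\end{enumerate}
\end{lem}

\begin{proof}
Replacing $v$ by $u$ changes each term of the maximum by at most $\lambda\rho(u,v)$. This gives~(a).

Call $g$ \emph{tame} if $|\ip{g}{x_z}|\le\lambda/32$ for all $z\in T$. By the union bound, a standard Gaussian vector fails to be tame with probability at most $2|T|\exp(-\frac12(\lambda/32)^2)\le\frac1{20}$.

Suppose that $g$ is tame, and let $z$ attain the maximum in $f_g(u)$. Since $u\in T$ is also a candidate, we have $\lambda\rho(z,u)\le\ip{g}{x_z}-\ip{g}{x_u}\le\lambda/16$, that is, $\|x_z-x_u\|\le\frac14$. For any vector $h$, using this $z$ as a candidate in $f_h(u)$ gives
\[
f_h(u)-f_g(u)\ \ge\ \ip{h-g}{x_z}\ \ge\ \ip{h-g}{x_u}-\tfrac14\|h-g\|.
\]
If $h$ is tame too, the same inequality holds for $v$ with $g$ and $h$ exchanged. Adding the two, and writing $D(g)=f_g(u)-f_g(v)$, we get
\begin{equation}\label{eq:slope}
D(h)-D(g)\ \ge\ \ip{h-g}{x_u-x_v}-\tfrac12\|h-g\|\qquad\text{for all tame $g,h$.}
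\end{equation}

Now let $g$ be standard Gaussian, and let $a$ be the unit vector in the direction of $x_u-x_v$. The reflection $g'=g-2\ip{g}{a}a$ is standard Gaussian as well. One of $g,g'$ is obtained from the other by adding $2|\ip{g}{a}|\,a$. If both are tame, then \eqref{eq:slope} and $\|x_u-x_v\|\ge1$ give
\[
|D(g')-D(g)|\ge|\ip{g}{a}|.
\]
We have $\Pr[\,|\ip{g}{a}|<\frac12\,]\le\frac1{\sqrt{2\pi}}<\frac25$. So with probability at least $1-\frac25-\frac2{20}=\frac12$, at least one of the events $|D(g)|\ge\frac14$ and $|D(g')|\ge\frac14$ occurs. These two events are equally likely, which proves~(b).
\end{proof}

For an integer $w\ge\Delta$ set
\[
\lambda=\bigl\lceil C\sqrt{\ln(2w)}\,\bigr\rceil,\qquad B=2000\,\lambda w=O(w\sqrt{\log w}),
\]
where the absolute constant $C$ is large enough that $\lambda\ge32\sqrt{2\ln(40B)}$ for all $w\ge1$. (One can take $C=300$.)

\begin{lem}\label{lem:split}
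Given $w\ge\max\{\Delta,\CW(G)\}$ and a set $X\subseteq V$ with $|X|\ge2$ and $\partial X\le B$, one can split $X$ in expected polynomial time into two nonempty sets, each with boundary at most $B$.
\end{lem}

\begin{proof}
Let $b=\partial X$. If $b\le B-w$, split off any single vertex. Hence assume that $b>B-w\ge1999\lambda w$. Give each $v\in X$ a weight $\mu(v)$ equal to its number of neighbors outside $X$, so that the total weight is $\mu(X)=b$. It suffices to find $Y\subseteq X$ with
\begin{equation}\label{eq:sparse}
e(Y,X\setminus Y)<\min\{\mu(Y),\mu(X\setminus Y)\}.
\end{equation}
Indeed, both parts are then nonempty, $\partial Y=\mu(Y)+e(Y,X\setminus Y)<b$, and likewise $\partial(X\setminus Y)<b$.

We first compute unit vectors $(x_v)_{v\in X}$ such that $\rho(u,v)=\|x_u-x_v\|^2$ satisfies the triangle inequality and
\begin{equation}\label{eq:sdp}
\sum_{uv\in E(X)}\rho(u,v)\le5w,\qquad\sum_{(u,v)\in X^2}\mu(u)\mu(v)\rho(u,v)\ge\tfrac74b^2.
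\end{equation}
This is a semidefinite program. To see that it is feasible, take an ordering that attains $\CW(G)$. Every weight is at most $\Delta\le b/3$, so some prefix $P$ has $b/3\le\mu(P\cap X)\le2b/3$. Put $x_v=1$ on $P\cap X$ and $x_v=-1$ on $X\setminus P$. The first sum is then at most $4w$ and the second is at least $\frac{16}9b^2$. (The slack takes care of numerical precision; see Appendix~\ref{app}.)

Give the pair $(u,v)\in X^2$ weight $\mu(u)\mu(v)$, for a total of $b^2$. As $\rho\le4$, the second constraint in~\eqref{eq:sdp} forces the pairs with $\rho(u,v)\ge1$ to have total weight at least $b^2/4$. Draw $f=f_g$ as in Lemma~\ref{lem:round}, with $T=\{v\in X:\mu(v)>0\}$; note that $|T|\le b\le B$. By part~(b), the pairs with $|f(u)-f(v)|\ge\frac14$ have expected total weight at least $b^2/16$. So with probability at least $\frac1{32}$ their weight is at least $b^2/32$.

Suppose that this happens, and let $Y_\theta=\{v\in X:f(v)\le\theta\}$. By part~(a) and~\eqref{eq:sdp},
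\[
\int_{\mathbb R}e(Y_\theta,X\setminus Y_\theta)\,d\theta=\sum_{uv\in E(X)}|f(u)-f(v)|\le5\lambda w.
\]
On the other hand,
\begin{align*}
\int_{\mathbb R}\min\{\mu(Y_\theta),\mu(X\setminus Y_\theta)\}\,d\theta
&\ge\frac1b\int_{\mathbb R}\mu(Y_\theta)\mu(X\setminus Y_\theta)\,d\theta\\
&=\frac1{2b}\sum_{(u,v)\in X^2}\mu(u)\mu(v)|f(u)-f(v)|\ \ge\ \frac b{256}\ >\ 5\lambda w.
\end{align*}
Thus some $Y_\theta$ satisfies~\eqref{eq:sparse}. We test the at most $|X|+1$ distinct sets $Y_\theta$, and draw a new $g$ if none of them works. The expected number of draws is at most $32$.
\end{proof}

We can now describe the algorithm. It maintains a set $R$ of selected vertices. Call a set $X$ \emph{resistant} if $R\cup(V\setminus X)$ is not contagious. This can be tested by running the activation process.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm I}

\smallskip
\textbf{Input:} An instance $(G,t)$ of TSS and an integer $w\ge\Delta$.

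\textbf{Output:} A contagious set $R$ of size at most $2B\cdot\OPT$.
\begin{enumerate}
\item Set $R=\emptyset$.
\item If $R$ is contagious, return it. Otherwise set $X=V$.
\item If $|X|=1$, add its vertex to $R$ and go to step 2.
\item Split $X$ into $X_1$ and $X_2$ by the procedure of Lemma~\ref{lem:split}.
\item If some $X_i$ is resistant, set $X=X_i$ and go to step 3.
\item Add $N(X_1)\cup N(X_2)$ to $R$ and go to step 2.
\end{enumerate}
\end{minipage}}
\medskip

\begin{thm}\label{thm:alg}
Let $(G,t)$ be any instance of TSS, and let $W=\max\{\Delta,\CW(G)\}$. A contagious set of size $O(W\sqrt{\log W}\cdot\OPT)$ can be computed in expected polynomial time.
\end{thm}

\begin{proof}
Consider a \emph{round} of Algorithm I, from one visit to step 2 until the next. Throughout the round, $X$ is resistant and $\partial X\le B$. Since $X$ shrinks, the round makes fewer than $n$ splits. At its end it adds at most $2B$ vertices to $R$.

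Fix a smallest contagious set $S$, and let $X$ be the last set of the round. Before $R$ is enlarged, $X$ contains a vertex $s\in S\setminus\cl(R)$. Otherwise $R\cup(V\setminus X)$ would activate all of $S$, and $X$ would not be resistant.

After $R$ is enlarged, $X\subseteq\cl(R)$. This is clear in step 3. In step 6 neither part was resistant, so each $X_i$ is activated by the old $R$ together with $V\setminus X_i$. The only vertices of $V\setminus X_i$ that affect $X_i$ are those of $N(X_i)$, and these now belong to $R$. Thus $s$ joins $\cl(R)$ during the round. It follows that there are at most $\OPT$ rounds, and that the output has size at most $2B\cdot\OPT$.

As $W$ is unknown, we run the algorithm with $w=\Delta,\Delta+1,\dots$, and abandon a run if no solution to~\eqref{eq:sdp} is found. The assumption $w\ge\CW(G)$ was used only to guarantee such a solution. Hence every run takes expected polynomial time, every completed run obeys the bound above, and the first completed run has $w\le W\le n^2$.
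\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:cw} gives $W\le\Delta\cdot\OPT$. Apply Theorem~\ref{thm:alg}.
\end{proof}

\subsection{Balanced threshold functions}

The following bound is also due to~\cite{FK}. We condense their charging argument into a weighted version of Lemma~\ref{lem:cw}.

\begin{lem}\label{lem:cw2}
If $t$ is balanced, then $\CW(G)\le\Delta^2\cdot\OPT$.
\end{lem}

\begin{proof}
Order $V$ as in Lemma~\ref{lem:cw}. Put $m_v=\max\{t_v,d_v-t_v\}$ and $\alpha(v)=m_v/t_v$, so that $1\le\alpha(v)\le\Delta$. For a prefix $P$, let $\Phi(P)$ be the sum of $\alpha(v)$ over all edges $uv$ with $u\in P$ and $v\notin P$. Then $\partial P\le\Phi(P)$, and $\Phi(P)\le\Delta^2\cdot\OPT$ when $P\subseteq S$. It remains to check that appending a vertex $v\notin S$ does not increase $\Phi$.

At least $t_v$ edges leave the sum, and together they contributed at least $m_v$. At most $d_v-t_v$ edges enter it. If $vu$ is one of them, then $t_u/d_u\ge(d_v-t_v)/d_v>0$. Hence $(d_u-t_u)/t_u\le t_v/(d_v-t_v)$, and so $\alpha(u)\le m_v/(d_v-t_v)$. The entering edges therefore contribute at most $m_v$.
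\end{proof}

Theorem~\ref{thm:balanced} follows from Lemma~\ref{lem:cw2} and Theorem~\ref{thm:alg}.

\appendix
\section{Numerical precision}\label{app}

We check that Lemma~\ref{lem:split} needs only polynomially many bits.

The variables of the semidefinite program are the off-diagonal entries of the Gram matrix, and they lie in $[-1,1]$. Let $M$ be the Gram matrix of the $\pm1$ solution, and let $\varepsilon=1/(100n^2)$. Passing to $(1-\varepsilon)M+\varepsilon I$ replaces $\rho(u,v)$ by $(1-\varepsilon)\rho(u,v)+2\varepsilon$ for $u\ne v$. The new matrix has all eigenvalues at least $\varepsilon$. It satisfies~\eqref{eq:sdp}, and the triangle inequalities on distinct vertices, with slack at least $\varepsilon$. So when $w\ge\CW(G)$, the feasible region contains a ball of radius $n^{-O(1)}$. Given a separation oracle for a convex subset of the cube that contains such a ball, the ellipsoid method finds a rational point of the subset in polynomial time~\cite{GLS}. If this time bound expires, we report that no solution was found.

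Thus $\rho$ is rational and satisfies all constraints exactly. The rounding also needs the numbers $\ip{g}{x_z}$. These can be sampled in polynomial time so that, with probability at least $0.99$, all are within $\frac1{40}$ of their ideal values. Part~(a) of Lemma~\ref{lem:round} holds with arbitrary numbers in their place, and each $f(v)$ moves by at most $\frac1{40}$. The gap $\frac14$ therefore becomes $\frac15$, and the bound $b/256$ becomes $b/320$, which still exceeds $5\lambda w$. Each draw succeeds with probability at least $\frac1{32}-\frac1{100}$, and condition~\eqref{eq:sparse} is tested exactly.

\end{document}
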